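\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[theorem]
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\case}[1]{\smallskip\noindent\textbf{Case #1}}

\title{Classification of algebraically general silent universes with arbitrary cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all irrotational dust solutions of Einstein's equations whose Weyl tensor is purely electric and of Petrov type I, for every value of the cosmological constant $\Lambda$. Each of them is locally a Bianchi I model or one of the metrics of Van den Bergh and Wylleman, which exist only for $\Lambda>0$. Thus the silent universe conjecture holds for all $\Lambda\le0$, and for $\Lambda>0$ the known counterexamples are the only ones. The proof uses the diagonal curvature condition to reduce the field equations to one bilinear ordinary differential equation for each pair of space coordinates.
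\end{abstract}

\tableofcontents

\section{Introduction}

Silent universes were introduced as models of nonlinear structure formation in \cite{MPS94,BMP95}. In these space-times each fluid element evolves by ordinary differential equations, independently of its neighbours. The algebraically special ones are the Szekeres and Friedmann models \cite{BR89}. In the algebraically general case, differentiating the constraints in time produces a chain of increasingly complicated conditions. This led van Elst, Uggla, Lesame, Ellis and Maartens \cite{vE97} and Sopuerta \cite{Sop97} to the \emph{silent universe conjecture}: every silent universe of Petrov type I is a Bianchi I model.

For $\Lambda=0$ the conjecture was proved in vacuum by Mars \cite{Mar99}, and for metrics with a three-dimensional isometry group in \cite{Sop97,WV06}. Apostolopoulos and Carot \cite{AC07} have published an argument for the general case with $\Lambda=0$, based on spacelike congruences. On the other hand, Van den Bergh and Wylleman \cite{VW04} showed that the statement is false for $\Lambda>0$, by solving the equations when one eigenvalue of the expansion tensor vanishes. To our knowledge it has remained open whether there are other counterexamples, for either sign of $\Lambda$. We show that there are none. Our proof includes $\Lambda=0$ and uses none of these partial results.

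Our starting point comes from the theory of separation of variables. Orthogonal coordinates have \emph{diagonal curvature} if $R_{abac}=0$ for distinct $a,b,c$. Following Eisenhart \cite{Eis34}, Rajaratnam and McLenaghan \cite{RM14} classified the separable metrics with this property. Their method is to integrate the diagonal curvature condition first. This leaves data attached to pairs of coordinates and relations among functions of one variable, and one then decides which metric coefficients can depend on which coordinates. We follow the same plan, with Einstein's equations in place of the separability equations.

\subsection{Silent universes and diagonal curvature}

All metrics are smooth, Lorentzian and four-dimensional.

\begin{definition}
A \emph{silent universe} is a solution of $G+\Lambda g=\mu\,U^\flat\otimes U^\flat$, where $U$ is a unit timelike, geodesic and hypersurface-orthogonal vector field, such that the magnetic part of the Weyl tensor relative to $U$ vanishes. It has \emph{type I} if the electric part has three distinct eigenvalues.
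\end{definition}

We assume nothing about the sign of $\mu$, and $\mu=0$ is allowed. Barnes and Rowlingson \cite{BR89} (see also \cite{vE97,Mar99}) showed that a silent universe of type I has local coordinates in which $U=\partial_t$, the electric Weyl tensor is diagonal, and
\begin{equation}\label{metric}
g=-dt^2+l_1^2dx_1^2+l_2^2dx_2^2+l_3^2dx_3^2 .
\end{equation}
The Ricci tensor is diagonal too and the magnetic part vanishes, so these coordinates have diagonal curvature.

\subsection{Silent universes of type I}

Two classes of metrics occur. The first consists of the \emph{Bianchi I models}, the dust solutions \eqref{metric} with $l_i=l_i(t)$. The second consists of the \emph{Van den Bergh--Wylleman metrics}
\begin{equation}\label{VW}
g=-dt^2+dx_1^2+(Y+e^{\omega t})^2dx_2^2+(Z+e^{-\omega t})^2dx_3^2,\qquad \omega^2=\Lambda>0,
\end{equation}
where $Y(x_1,x_2)$ and $Z(x_1,x_3)$ satisfy
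\begin{equation}\label{YZ}
\partial_1^2Y=-\Lambda Y,\qquad \partial_1^2Z=-\Lambda Z,\qquad \partial_1Y\,\partial_1Z=-\Lambda YZ .
\end{equation}

\begin{theorem}[Silent Universe Theorem]\label{main}
Let $g$ be a silent universe of type I, with any $\Lambda$. Near each point of a dense open set, $g$ is a Bianchi I model or has the form \eqref{VW}--\eqref{YZ}. In particular only Bianchi I models occur when $\Lambda\le0$.
\end{theorem}

In Section 2 we derive the equations which hold along one world line, and attach an algebraic variety to each of their solutions. In Section 3 we show that spatial inhomogeneity prevents this variety from containing a Kasner solution. In Section 4 we find all type I solutions whose variety contains no Kasner solution. Section 5 combines these results.

\section{Preliminary results}

The indices $i,j,k$ always denote a permutation of $1,2,3$, and a prime denotes $\partial_t$. For functions of $t$ put
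\[
B(f,g)=f''g+f'g'+fg''-\Lambda fg,\qquad \br{f,g}=B(f,g)',\qquad [f,g]=fg'-f'g .
\]
If $\br{f,g}=0$ and $P=[f,u]$, then expanding $f\br{u,g}-u\br{f,g}$ gives
\begin{equation}\label{wr}
\br{u,g}=\frac gf\left(P''+\Big(\frac{2g'}g-\frac{f'}f\Big)P'+\Big(\frac{f''}f+\frac{2g''}g-\Lambda\Big)P\right).
\end{equation}

Let $\beta_{ij}=\partial_il_j/l_i$. The diagonal curvature condition $R_{j0ji}=0$ says that $\beta_{ij}'=0$. The sectional curvature of the $(x_i,x_j)$-plane is $(\kappa_k+l_i'l_j')/(l_il_j)$, where $\kappa_k=-\partial_i\beta_{ij}-\partial_j\beta_{ji}-\beta_{ki}\beta_{kj}$. The vanishing of the pressure therefore reads
\begin{equation}\label{pressure}
B(l_i,l_j)=-\kappa_k .
\end{equation}
Since $\kappa_k$ does not depend on $t$, along every world line we have
\begin{equation}\label{ode}
\br{l_1,l_2}=\br{l_2,l_3}=\br{l_3,l_1}=0 .
\end{equation}

Now differentiate \eqref{ode} with respect to $x_1$. With $u=\partial_1l_1$, $b=\beta_{12}$ and $c=\beta_{13}$ we get
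\begin{equation}\label{var}
\br{u,l_2}+b\br{l_1,l_1}=0,\qquad \br{u,l_3}+c\br{l_1,l_1}=0 .
\end{equation}
If $b\neq0$ and $c$ vanishes on an open set, we differentiate once more. Then $w=(b\,\partial_1u-u\,\partial_1b)/(3b^2)$ satisfies
\begin{equation}\label{var2}
\br{w,l_2}+\br{u,l_1}=0,\qquad \br{w,l_3}=0 .
\end{equation}

\begin{definition}
A solution of \eqref{ode} is \emph{deformable} if \eqref{var} holds for some function $u(t)$ and constants $b\ne0$ and $c$, and if, when $c=0$, \eqref{var2} also holds for some $w(t)$.
\end{definition}

Until Section 5, a \emph{solution} is a complex analytic solution of \eqref{ode}, taken up to constant factors in the $l_i$. Put
\[
h=\frac\Lambda3,\quad \theta_i=\frac{l_i'}{l_i},\quad \Theta=\sum\theta_i,\quad m_i=\frac{l_i''}{l_i}-h,\quad v=l_1l_2l_3,\quad n_i=vm_i .
\]
Then \eqref{ode} is equivalent to
\begin{equation}\label{sys}
\theta_i'=m_i+h-\theta_i^2,\qquad n_i'=(\theta_j-\theta_i)n_k+(\theta_k-\theta_i)n_j .
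\end{equation}
The density is $\mu=-2\sum m_i$, and $v\mu$ is constant. We will also need
\begin{align}
K_i&=\frac{\kappa_i}{l_jl_k}=h-m_j-m_k-\theta_j\theta_k,\\
\Phi_i&=\frac{\br{l_i,l_i}}{2l_i^2}=(\theta_j-\theta_i)(m_k-m_i)+(\theta_k-\theta_i)(m_j-m_i)
=\frac{([l_i,l_j][l_i,l_k])'}{l_iv},\label{Phi}\\
(v\theta_i)'&=v\,(\mu/2+3h-K_j-K_k).\label{toda}
\end{align}
Up to sign, the electric Weyl tensor is the trace-free part of $\operatorname{diag}(m_i)$. We say that a solution has \emph{type I} if the $m_i$ are distinct, is \emph{vacuum} if $\mu=0$, and is \emph{flat} if $m=0$ (for any $h$).

We call a solution \emph{special} if, after renumbering,
\[
l=(1,\;Y+e^{\omega t},\;Z+e^{-\omega t}),\qquad \omega^2=\Lambda\ne0,
\]
with constants $Y,Z$. It has $\kappa=\Lambda(YZ,Z,Y)$ and $v\mu=2\Lambda(YZ-1)$. In particular $hK_1K_2K_3\ne0$ for a special vacuum solution.

\begin{proposition}\label{elem}
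\textup{(a)} If $\Phi_1\Phi_2\Phi_3\equiv0$, then two of the $\theta_i$ coincide identically, or the solution is flat, or it is special.

\textup{(b)} If a type I solution has constant $n$, then there is a function $f$ such that $\theta/f$, $m/f^2$ and $h/f^2$ are constant.
\end{proposition}
\begin{proof}
(a) Let $\Phi_1\equiv0$, and suppose that $A=[l_1,l_2]$ and $C=[l_1,l_3]$ are non-zero. Then $\omega:=A'/A=-C'/C$, so $m_2-m_1=\omega(\theta_2-\theta_1)$ and $m_3-m_1=-\omega(\theta_3-\theta_1)$. By \eqref{wr} with $f=l_1$, the equation $\br{l_2,l_3}=0$ can be written in the two forms
\[
\pm(\omega'+\theta_1\omega)+\omega^2+3m_1=0 .
\]
Hence $l_1\omega$ is constant and $3m_1=-\omega^2$. Also $(l_1^3m_1)'=l_1^3\Phi_1=0$. If $\omega=0$ the solution is flat. Otherwise $l_1$ is constant, $\omega^2=\Lambda$, and the solution is special.

(b) By \eqref{sys}, $\theta_2-\theta_1=\alpha_2f$ and $\theta_3-\theta_1=\alpha_3f$ with distinct non-zero constants $\alpha_j$. For $j=2,3$,
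\[
f'+(\theta_1+\theta_j)f=(n_j-n_1)/(\alpha_jv).
\]
Subtracting shows that $vf^2$ is constant, so $f'=-\Theta f/2$. The equation for $j=2$ now shows that $\theta_1/f$ is constant. The rest follows from \eqref{sys}.
\end{proof}

The system \eqref{sys} is a polynomial vector field on the space $\C^7$ of $(\theta,m,h)$. Rescaling $t$ acts on this space, with weight $1$ on $\theta$ and weight $2$ on $m$ and $h$. Let $\PP$ be the corresponding weighted projective space. The \emph{variety of a solution} is the Zariski closure of its image in $\PP$. It is irreducible and invariant under \eqref{sys}. Recall that the irreducible components of an invariant algebraic set are invariant. Each of the equations $\mu=0$, $K_i=0$, $h=0$ is invariant.

A solution is \emph{self-similar} if its image in $\PP$ is a point. Such a solution is a power law $l_i=t^{p_i}$ with $h=0$, or an exponential $l_i=e^{p_it}$. For $h=0$ we have
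\[
\br{t^a,t^q}=F(a,q)\,t^{a+q-3},\qquad F(a,q)=(a+q-2)(a^2+aq+q^2-a-q).
\]
For exponentials $F$ is replaced by $(a+q)(a^2+aq+q^2-3h)$. The self-similar points are found by solving $F(p_i,p_j)=0$, with the following result.

The set $\mu=h=K_i=0$ is the conic $\sum\theta_j\theta_k=0$, $m_i=\theta_j\theta_k$. We call its non-flat points \emph{Kasner points}. They are the power laws with $\sum p_i=\sum p_i^2=1$ and $p_1p_2p_3\ne0$, and two exponentials with $\sum p_i=\sum p_i^2=0$. Every other self-similar solution with distinct exponents is an exponential with $\mu=-6h\neq0$. Up to renumbering, the remaining points with $h=0$ or $\mu=0$ are listed below. The subscript $e$ marks an exponential, normalized by $h=1$, and $r$ runs through the roots of $F(p_2+r,p_1)/r$.
\begin{equation}\label{table}
\begin{array}{c|c||c|c}
p&r&p&r\\\hline
(1,0,0)&0,\ 1&(2,0,0)&(-1\pm\sqrt{-7})/2\\
(0,1,1)&-1,\ 1&(1,1,1)_e&-2,\ -3\\
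(1,1,1)&-1&(-1,1,1)_e&-2,\ 1\\
(\frac23,\frac23,\frac23)&-1,\ \frac23&(\sqrt3,0,0)_e&-\sqrt3\\
(\frac43,\frac23,\frac23)&(-5\pm\sqrt{-15})/6&&
\end{array}
\end{equation}
All of these are vacuum except $(\frac23,\frac23,\frac23)$ and $(2,0,0)$.

The next fact is a complex version of the attraction to Kasner solutions found in \cite{BMP95}.

\begin{proposition}\label{attract}
Let $o$ be a real point of the conic. Every solution starting near $o$ in $\PP$ converges to a point of the conic near $o$ as $s=\log v\to-\infty$ through real values. The convergence is uniformly exponential in $s$.
\end{proposition}
\begin{proof}
Let $p=\theta/\Theta$ and $\mathcal K=(K_1,K_2,K_3,\mu,h)/\Theta^2$. These determine the point of $\PP$. By \eqref{toda}, $dp/ds=O(\mathcal K)$ and $d\log\Theta/ds=-1+O(\mathcal K)$. So the components of $\mathcal K$ have logarithmic derivatives $1+p_i$, $1$ and $2$, up to $O(\mathcal K)$. At $o$ these are at least $2/3$.
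\end{proof}

\section{Deformable solutions}

In this section we show that deformability is incompatible with Kasner points.

\begin{proposition}\label{noK}
The variety $\cZ$ of a deformable type I solution contains no Kasner point.
\end{proposition}
\begin{proof}
Attach to each point of $\C^7$ the solution with $l_i(0)=1$. Taking Taylor coefficients turns \eqref{var} and \eqref{var2} into polynomial equations in this point, in $b,c$, and in the 2-jets of $u,w$. This has two consequences. First, deformability is a constructible condition, so the deformable type I points contain a dense open subset of $\cZ$. Second, \eqref{var} is linear in $(u,b,c)$, so at every point of $\cZ$ it has a solution independent of $(l_1,0,0)$.

\begin{claim}
A Kasner point of $\cZ$ is a permutation of $(-\frac13,\frac23,\frac23)$, or $(\frac37,-\frac27,\frac67)$, or $(\frac37,\frac67,-\frac27)$.
\end{claim}
\begin{proof}[Proof of claim]
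Consider a power law with distinct exponents. Then $F(a,p_2)=(a-p_1)R_2(a)$ with $R_2(a)=(a+p_2-2)(a-p_3)$, and similarly with $2$ and $3$ interchanged. The polynomials $R_2,R_3$ are coprime and $F(p_1,p_1)\ne0$. Put $D=t\,d/dt$ and $\phi=-(D-p_1)u/F(p_1,p_1)$. Then \eqref{var} becomes
\[
R_2(D)\phi=b\,t^{2p_1-p_2},\qquad R_3(D)\phi=c\,t^{2p_1-p_3}.
\]
If $b=c=0$, then $u\in\C l_1$. Otherwise we commute the operators and obtain $bR_3(2p_1-p_2)=cR_2(2p_1-p_3)=0$. Hence $2p_1\mp(p_2-p_3)=2$, which gives the last two points. For the exponential Kasner points the same argument gives $2p_1\mp(p_2-p_3)=0$, which is false.
\end{proof}

Suppose that $\cZ$ contains one of these points. By Proposition \ref{attract} and the claim, some deformable type I solution in $\cZ$ converges to it. After translating $t$, we have $l_i\sim t^{p_i}$ along a path on which $t\to0$. Here $f\sim t^a$ means that there are $C\ne0$ and $\epsilon>0$ with $D^Nf=Ct^a(a^N+O(|t|^\epsilon))$ for each $N\geq0$.

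For $u\notin\C l_1$ and $P=[l_1,u]$, define the \emph{order} of $u$ as
\[
1-p_1+\liminf\frac{\log(|P|+|DP|)}{\log|t|}.
\]
Let $g\sim t^q$ and $\br{l_1,g}=0$. Then $F(\cdot,q)$ has roots $p_1,a_1,a_2$, and the operator in \eqref{wr} is an Euler operator up to relative errors $O(|t|^\epsilon)$. The asymptotic theory of linear equations \cite[Chapter 3]{CL55} and variation of constants give two rules.
\begin{itemize}
\item If $\br{u,g}=0$, then the order of $u$ is $\operatorname{Re}a_1$ or $\operatorname{Re}a_2$. If it is a simple real root $a$ of $F(\cdot,q)$, then $u-\alpha l_1\sim t^a$ for some constant $\alpha$.
\item If $\br{u,g}\sim t^{a+q-3}$, then the order of $u$ is $a$, or it is one of $\operatorname{Re}a_1,\operatorname{Re}a_2$ and is smaller than $a$.
\end{itemize}
In each case below we compute one order in two ways, with incompatible results.

\case1 ($p=(\frac23,\frac23,-\frac13)$ or $(\frac23,-\frac13,\frac23)$). We use only that $(b,c)\ne0$, so it is enough to treat the first point. Normalize $l_2/l_1\to1$ and put $d=l_2-l_1\neq0$. Since $\br{d,l_3}=0$, the first rule gives $d\sim t^{7/3}$. Hence
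\[
\br{l_1,l_1}=-\br{l_1,d}\sim t^0,\qquad \br{l_1,l_1}+\br{l_2,l_2}=\br{d,d}\sim t^{5/3}.
\]
The function $\tilde u=u-bl_2$ satisfies $\br{\tilde u,l_2}=-b\br{d,d}$ and $\br{\tilde u,l_3}=-c\br{l_1,l_1}$. So $\tilde u\notin\C l_1$, and its order lies both in $\{-\frac13,\frac43,4\}$ and in $\{\frac23,\frac73,\frac{10}3\}$.

\smallskip
In the remaining cases $\br{l_1,l_1}\sim t^{2p_1-3}$, so $u\notin\C l_1$.

\case2 ($p=(-\frac13,\frac23,\frac23)$). As in Case 1 we may assume $d=l_3-l_2\sim t^{7/3}$. The first equation of \eqref{var} puts the order of $u$ in $\{-\frac43,\frac23,\frac43\}$. The equation $\br{u,d}=(b-c)\br{l_1,l_1}$ puts it in $\{-3,-\frac23\}$.

\case3 ($p=(\frac37,\frac67,-\frac27)$). Since $b\ne0$, the first equation of \eqref{var} puts the order of $u$ in $\{-\frac27,0\}$. The second puts it in $\{\frac67,\frac87,\frac{16}7\}$.

\case4 ($p=(\frac37,-\frac27,\frac67)$). If $c\ne0$ we argue as in Case 3. If $c=0$, then \eqref{var} leaves only the order $\frac87$. So $u=\alpha l_1+u_0$ with $u_0\sim t^{8/7}$. By \eqref{var2}, the function $\tilde w=w-\alpha u/b$ satisfies
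\[
\br{\tilde w,l_2}=-\br{u_0,l_1}\sim t^{11/7-3},\qquad \br{\tilde w,l_3}=0 .
\]
Its order lies both in $\{\frac67,\frac{13}7\}$ and in $\{-\frac27,\frac87\}$.
\end{proof}

\section{Classification of solutions without Kasner points}

Our goal in this section is the following statement, which concerns only the system \eqref{ode}.

\begin{theorem}\label{odethm}
A type I solution whose variety contains no Kasner point is special or self-similar.
\end{theorem}

We first treat varieties of dimension one, by the residue theorem. We then show that a variety of higher dimension would have a curve of vacuum limit points, and that no such curve exists.

By a \emph{curve} we mean an irreducible invariant algebraic curve in $\PP$ which does not consist of self-similar points. Every curve contains a self-similar point with $h=0$. Indeed, the curve is not the conic, so we can take the first of $h,\mu,K_1,K_2,K_3$ which does not vanish identically on it. The zeros of this function form a non-empty finite invariant set.

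Let $G$ be a product of powers of the $l_i$ and of a homogeneous rational function which is not zero on the curve. Then $dG/G$ is a meromorphic form on the normalization of the curve, since it equals $G'(G\varphi')^{-1}d\varphi$ for any non-constant rational function $\varphi$. Its residues add up to zero. Near a point which is not self-similar, the curve is parametrized by $t$.

Near a point of the table \eqref{table}, put $\tau=\sum p_i/\Theta$ for a power law and $\tau=h^{-1/2}$ for an exponential. Then $\delta=\tau\,d/dt$ is a holomorphic vector field on a neighbourhood in $\PP$, and it vanishes at the point. On a branch of the curve with local parameter $\zeta$ we have $\delta\zeta=\lambda\zeta+O(\zeta^2)$. We call $\ex G=(\delta G/G)|_{\zeta=0}$ the \emph{exponent} of $G$. A function of weight zero which vanishes to order $N$ has exponent $N\lambda$. If $\lambda\ne0$, the residue of $dG/G$ is $\ex G/\lambda$.

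\begin{proposition}\label{curve}
On a curve without Kasner points, $\Phi_1\Phi_2\Phi_3\equiv0$.
\end{proposition}
\begin{proof}
Suppose not. Then no two $\theta_i$ coincide identically. Put
\[
\Omega=v^3\Phi_1\Phi_2\Phi_3=\tfrac18\,v\prod\br{l_i,l_i}.
\]
We show that every residue of $d\Omega/\Omega$ has non-negative real part, and that the real part is positive at the power laws. This contradicts the residue theorem.

At a point which is not self-similar, $\Omega$ is holomorphic in $t$. At a point with $h\mu\ne0$, $\Omega^2$ is a constant multiple of the regular function $(\Phi_1\Phi_2\Phi_3)^2/(\mu^6h^3)$. This leaves the points of \eqref{table}.

There $\tau(\theta_2-\theta_3)$ vanishes. Its exponent is one of the numbers $r$, by the indicial equation of \eqref{wr} for $[l_2,l_3]$. So $r$ is a positive integer multiple of $\lambda$. At $(1,0,0)$ we have $\lambda>0$, because $\tau^2\mu$, $\tau^2K_i$ and $\tau^2h$ vanish there, and those which are not identically zero have positive exponents. Thus $\operatorname{Re}\lambda\neq0$ in all cases. Note also that $\tau^2(m_i-m_j)$ vanishes at least to the order of $\tau(\theta_i-\theta_j)$, since their quotient is $\delta\log[l_i,l_j]$.

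\begin{claim}
At $(1,0,0)$ and $(0,1,1)$, $\lambda$ is an integer. At $(\sqrt3,0,0)_e$, $\lambda=-\sqrt3$.
\end{claim}
\begin{proof}[Proof of claim]
The linearization of \eqref{ode} is triangular in the perturbations of $l_2+l_3$, $l_2-l_3$ and $l_1$. At the first two points the roots of $F(\cdot,p_i)$ are integers, so $\delta$ has integer eigenvalues. Choose $\zeta$ with $\delta\zeta=\lambda\zeta$. Suppose that $\zeta^N$ is the lowest power occurring in the parametrization with $N\lambda\notin\mathbb Z$. Its coefficient is then an eigenvector with eigenvalue $N\lambda$, which is impossible. The powers which occur have no common divisor, so $\lambda\in\mathbb Z$. At the third point the same argument gives $\lambda\in\sqrt3\,\mathbb Z$, and $r=-\sqrt3$.
\end{proof}

\case1 (a power law, $\operatorname{Re}\lambda<0$). Write $\Omega=(v/\tau^3)^3\prod\tau^3\Phi_i$. The first factor has exponent $3(\sum p_i-3)\le0$, and the second vanishes at the point. So the residue has positive real part.

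\case2 (a power law, $\lambda>0$). At $(1,0,0)$ and $(0,1,1)$ the claim shows that $\zeta$ is a holomorphic function of $t$, with $\zeta=0$ at a finite time. The $l_i$ are holomorphic at that time and $v$ vanishes, so $\Omega$ vanishes. At $(\frac23,\frac23,\frac23)$ all three functions $\tau(\theta_i-\theta_j)$ have exponent $\frac23$, so $\ex\Omega\ge-3+4>0$.

\case3 (an exponential). At $(1,1,1)_e$ we have $\lambda<0$ and $\ex\Phi_i\le-4$, so $\ex\Omega\le9-12<0$. At $(-1,1,1)_e$ we have $\ex v=1$, which suffices if $\lambda>0$. If $\lambda<0$, then $\Phi_2$ and $\Phi_3$ have exponents at most $-2$, so $\ex\Omega\le3-4<0$. At $(\sqrt3,0,0)_e$ the form $dv/v$ has residue $-1$. The product $[l_2,l_1][l_2,l_3]$ has exponent $0$, so its logarithmic derivative vanishes at the point. So does $\theta_2-\theta_3$, and by \eqref{Phi} $\Phi_2$ vanishes to order at least $2$. The same holds for $\Phi_3$, so the residue is at least $1$.
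\end{proof}

The \emph{Nariai curve} is the variety of $l=(\cosh\sqrt3t,1,1)$, $h=1$, up to renumbering.

\begin{proposition}\label{vac}
A non-flat vacuum curve without Kasner points on which $hK_1K_2K_3\equiv0$ is the Nariai curve.
\end{proposition}
\begin{proof}
By Propositions \ref{curve} and \ref{elem}(a) we may take $l_2=l_3$. Then $m_1=-2m_2$, and $l_2^3m_2$ is a non-zero constant.

Suppose that the curve contains $(\sqrt3,0,0)_e$. There $hK_1\ne0$, so $K_2\equiv0$, that is, $\theta_1l_2'=l_2''$. If $l_2$ is constant we obtain the Nariai curve. Otherwise $l_1=l_2'$ and $(l_2')^2=C/l_2+hl_2^2-\kappa_1$ with $C\ne0$. Letting $l_2\to0$ gives a Kasner point.

Now suppose that the curve does not contain this point. We compute the residues of $d\log(l_1/l_2)$. At a flat point $\tau^2m_2$ vanishes, so $\lambda$ has the sign of its exponent. That exponent is $2-3p_2$ for a power law and $-3p_2$ for an exponential. Hence the residue $(p_1-p_2)/\lambda$ is positive at $(1,0,0)$, $(0,1,1)$ and $(-1,1,1)_e$, and zero at $(1,1,1)$ and $(1,1,1)_e$.

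It remains to consider $(\frac43,\frac23,\frac23)$. If $h\equiv K_1\equiv0$, then $l_2=t^{2/3}$ and $l_1=\alpha t^{4/3}+\gamma t^{-1/3}$ with $\gamma\ne0$, which gives a Kasner point. Otherwise $\tau^2h$ or $\tau^2K_1$ vanishes at the point with positive exponent, and the residue is again positive.

All the residues are therefore zero. So the curve contains $(1,1,1)$, where $K_1K_2\ne0$. The rational function $K_1/K_2$ is a multiple of $l_1/l_2$ and has no zeros or poles. Hence $l_1/l_2$ is constant and the curve is flat, a contradiction.
\end{proof}

From now on $\cZ$ is the variety of a type I solution, and contains no Kasner point. This restricts the behaviour of solutions near a zero of $l_1$.

\begin{proposition}\label{pancake}
At all points of $\cZ$ near $(1,0,0)$,
\[
|m_2-m_3|\le\tfrac12\max|m_i|,\qquad |m_2-m_3|\le\tfrac12|\Theta(\theta_2-\theta_3)| .
\]
\end{proposition}
\begin{proof}
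The limit in Proposition \ref{attract} lies in $\cZ$, so it is $(1,0,0)$ itself. Let $y$ be either $\tau^2m$ or $(\tau(\theta_2-\theta_3),\tau^2(m_2-m_3))$. By \eqref{sys}, $dy/ds=(L+R(s))y$, where $L$ is constant with eigenvalues $0,1,2$ or $0,1$. The integral $\int_{-\infty}^0|R|\,ds$ tends to zero as the initial point tends to $(1,0,0)$. By Gronwall's inequality $|y(s)|\le C|y(0)|$ for $s\le0$. The linear form $\ell(y)=\tau^2(m_2-m_3)$ satisfies $\ell L=0$, and it tends to zero as $s\to-\infty$. Hence $|\ell(y(0))|\le C'|y(0)|\int|R|\,ds$.
\end{proof}

We need to remember the direction of $m$ at flat points. Let $X\subset\PP\times\C P^2$ be the closure of the graph of $\nu=[m]$ over the non-flat part of $\cZ$. It is an irreducible projective variety of the same dimension as $\cZ$. It is invariant when $\nu$ is transported by the linear equation \eqref{sys} for $n$. Put
\[
V=X\cap\{\nu_1+\nu_2+\nu_3=0\},\qquad V_0=V\cap\{h=0\}.
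\]
We call a point of $X$ flat or self-similar if its image in $\PP$ is so.

\begin{proposition}\label{finite}
The set $V_0$ is finite. If $\mu\not\equiv0$ on $\cZ$, then $V$ is finite.
\end{proposition}
\begin{proof}
Write $V^*=V$ if $\mu\not\equiv0$, and $V^*=V_0$ otherwise. When $h\mu\not\equiv0$, the function $K_1K_2K_3/(\mu^2h)$ is constant along our solution, and hence on $\cZ$. So in all cases
\[
\mu=hK_1K_2K_3=0\quad\text{on }V^*.
\]
Let $S$ and $S_e$ denote the points over $(0,1,1)$ and $(-1,1,1)_e$ with $\nu=[-2,1,1]$. All statements below are understood up to renumbering.

\begin{claim}\label{flat}
A flat orbit in $V^*$ which is not self-similar has $l_2=l_3$, and its $l_1$ has a zero. Its closure contains $S$ or, only if $h\ne0$, $S_e$.
\end{claim}
\begin{proof}[Proof of claim]
We have $l_i''=hl_i$. Put $\sigma=t$ if $h=0$, and $\sigma=e^{2t}$ if $h=1$. Up to a common factor, $l_i$ is a linear function of $\sigma$ with a zero $\sigma_i\in\C P^1$. If the $\sigma_i$ are all equal, then $hK_1K_2K_3=0$ makes the solution self-similar.

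Suppose that the $\sigma_i$ are distinct. The equation for $n$ has the solution
\[
\big(0,\ [l_1,l_2]\,l_3/l_1,\ -[l_1,l_3]\,l_2/l_1\big),
\]
whose only pole is $\sigma_1$ and whose trace is $[l_3,l_2]\neq0$. Together with its two cyclic permutations it forms a basis. So a non-zero solution of trace zero has at least two poles. At a pole $\sigma_1$ we have $\nu\to[0,1,-1]$, so by Proposition \ref{pancake} no pole corresponds to a finite time. Hence $h=1$ and two of the $l_i$ are $e^t$ and $e^{-t}$. But then $K_1K_2K_3\ne0$.

Thus $\sigma_2=\sigma_3\ne\sigma_1$. If $l_1$ had no zero, the solution would again be self-similar. The solutions of trace zero are
\[
n=\alpha\,(l_2/l_1)(0,1,-1)+\gamma\,(l_1/l_2)(-2,1,1),
\]
and Proposition \ref{pancake} gives $\alpha=0$. Now let $\sigma\to\sigma_2$. We reach $S$ if $l_2$ has a zero. Otherwise $h\ne0$, since $(t,1,1)$ is self-similar, and we reach $S_e$.
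\end{proof}

\begin{claim}\label{exit}
Let $o\in V^*$ be $S$, $S_e$, or a point over $(1,1,1)$ or $(1,1,1)_e$. Then $V^*$ contains an orbit which is not self-similar. It can be chosen with $h=0$ if $h=0$ at $o$. For $o=S$ or $S_e$ it can also be chosen to converge to $o$ under the forward flow of $\delta$.
\end{claim}
\begin{proof}[Proof of claim]
Take non-flat points of $X$ converging to $o$, and follow each backwards under $\delta$ until it leaves a fixed small neighbourhood of $o$, or of its fibre in the last two cases. We show that the exit points exist, and that any limit of them lies on an orbit as required.

Near $S$ or $S_e$ write $\tau^2m=\rho\nu$ with $\nu_2=1$. The linearization of $\delta$ is triangular. At $S$ its eigenvalues are $-1$ for $\rho$, then $-1,1,2$ for the flat solutions, and $1,2$ for $\nu$. At $S_e$ they are $-3$, then $-2,-2,2$, and $2,4$. So $\rho$ grows backwards, the exit points exist, and the exit times tend to infinity. A limit of exit points therefore lies on the stable manifold of $o$. It is not self-similar, because $o$ is repelling in its fibre. The function $\sum\nu_i$ satisfies an equation $\delta f=af$ with $a(o)>0$, so it vanishes on the stable manifold. At $S$ the same holds for $\tau^2h$, $\tau^2K_2$ and $\tau^2K_3$.

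Near $(1,1,1)$ or $(1,1,1)_e$ put $y=(\tau(\theta_2-\theta_1),\tau(\theta_3-\theta_1),\tau^2m)$. Then $\delta y=(L+o(1))y$, where $L$ has negative eigenvalues. So $y$ grows exponentially backwards, while $\tau^2h$ does not grow. The integral of $|y|$ up to the exit time is bounded. Since $\delta n=O(|y|)n$, the quotient $|\sum n_i|/|n|$ changes by a bounded factor. So a limit of exit points lies in $V^*$. It is not self-similar, because these two points are isolated among self-similar points.
\end{proof}

We first prove that $V_0$ is finite. Suppose that $S\in X$, and take the orbit given by Claim \ref{exit}. On it $h=\mu=K_2=K_3=0$, so $m_2=\theta_1\theta_3$ and $m_3=\theta_1\theta_2$. If $\theta_1=0$, it is flat with constant $l_1$, contrary to Claim \ref{flat}. If $\theta_1\ne0$, then $(\theta_2-\theta_3)/\theta_1$ is constant by \eqref{toda}. The orbit is then Zariski dense in a line through $(0:1:1)$ in the projective $\theta$-plane. Every such line other than $\theta_1=0$ contains a Kasner point. So $S\notin X$, and by Claim \ref{flat} all flat points of $V_0$ are self-similar.

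Suppose next that $\cZ\cap\{\mu=h=0\}$ contains a non-flat irreducible invariant subvariety of positive dimension, and take one of least dimension. By Proposition \ref{vac} it is not a curve. Some $K_i$ does not vanish identically on it, and a component of its intersection with $K_i=0$ has positive dimension. By minimality this component is flat. Its points are limits of non-flat vacuum points, so they lift to $V_0$. This contradicts the previous paragraph.

So all points of $V_0$ are self-similar. By Claim \ref{exit} none lies over $(1,1,1)$. Over $(1,0,0)$ and $(0,1,1)$, the fibre of $V_0$ is a closed subset of a line which omits $[0,1,-1]$ and $[-2,1,1]$ respectively, so it is finite. Over a non-flat point there is at most one point. Thus $V_0$ is finite.

Now let $\mu\not\equiv0$. The image of $V$ in $\PP$ has dimension at most one, since it meets $h=0$ in a finite set. By Proposition \ref{vac}, the only possible non-flat curve in it is the Nariai curve.

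Suppose that the Nariai curve lies in $\cZ$, and approach it by solutions in $\cZ$ with $\theta_2\ne\theta_3$. After normalization, a subsequence of their Wronskians $W=[l_2,l_3]$ converges to a non-zero solution of the limit of \eqref{wr}, which is $(W\cosh\sqrt3t)''=0$. This solution has a simple pole at some complex zero of $\cosh\sqrt3t$, and near that pole $W'/W$ is asymptotic to $-\Theta$. But $W'/W=(m_2-m_3)/(\theta_2-\theta_3)$ on the approximating solutions, so this contradicts Proposition \ref{pancake}.

Every orbit in $V$ is therefore flat or self-similar. A flat orbit which converges forwards to $S_e$ has $l_1=e^{-t}$, contrary to Claim \ref{flat}. So $S_e\notin X$ by Claim \ref{exit}, and then all points of $V$ are self-similar by Claim \ref{flat}. As before, none lies over $(1,1,1)_e$, and only finitely many lie over $(-1,1,1)_e$ and $(\sqrt3,0,0)_e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odethm}]
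Assume that the solution is not self-similar. If it is vacuum, then $\cZ\cap\{h=0\}$ is the image of $V_0$, so $\dim\cZ=1$. If it is not vacuum, then $\sum n_i$ is a non-zero constant, and $\nu$ is non-constant by Proposition \ref{elem}(b). The image of $X$ in $\C P^2$ then meets every line. So $V$ is non-empty and of codimension one in $X$, and again $\dim\cZ=1$. By Propositions \ref{curve} and \ref{elem}(a) the solution is special.
\end{proof}

\section{Proof of the Silent Universe Theorem}

We return to the real metric \eqref{metric}. It is enough to consider an open set on which either all the $\beta_{ij}$ vanish or, after renumbering, $\beta_{12}\ne0$.

\case1 (all $\beta_{ij}=0$). Then $\theta_i$ depends only on $t$ and $x_i$, and $K_i=0$. By \eqref{toda}, $v(\theta_2-\theta_3)$ is independent of $t$, and it is non-zero because the type is I. Hence
\[
\theta_1=-\theta_2-\theta_3-\frac{(\theta_2-\theta_3)'}{\theta_2-\theta_3}
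\]
is independent of $x_1$. In the same way each $\theta_i$ depends only on $t$. After reparametrizing each $x_i$ we have a Bianchi I model.

\case2 ($\beta_{12}\ne0$). On a dense open subset, $\beta_{13}$ is locally either non-zero or identically zero. There the solution along each world line is deformable. By Proposition \ref{noK} and Theorem \ref{odethm}, it is special or it is an exponential with distinct exponents. The exponential world lines form a closed set. This set has no interior, because in
\[
\partial_1\theta_2=\beta_{12}\,\frac{l_1}{l_2}\,(\theta_1-\theta_2)
\]
only the right side would depend on $t$.

So the world lines are special on a dense open set. On a special solution exactly one $\theta_i$ vanishes, so its index is locally constant. After renumbering,
\[
l_1'=0,\qquad l_2=y_0+y_1e^{\omega t},\qquad l_3=z_0+z_1e^{-\omega t},
\]
with coefficients independent of $t$, $y_1z_1\ne0$ and $\omega^2=\Lambda$. Since $l_2$ is real, $\Lambda>0$.

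Now compare the dependence on $t$ in $\partial_il_j=\beta_{ij}l_i$. This gives $\beta_{21}=\beta_{31}=\beta_{23}=\beta_{32}=0$ and $\partial_1y_1=\partial_1z_1=0$. So $l_1$, $y_1$ and $z_1$ are functions of $x_1$, $x_2$ and $x_3$ respectively, and we may take them equal to $1$. The metric now has the form \eqref{VW}, and the three equations \eqref{pressure} become \eqref{YZ}. This proves Theorem \ref{main}. \qed

\section{Conclusion}

We have found all silent universes of Petrov type I, for every cosmological constant and with no condition on the sign of the density. Together with the algebraically special solutions in \cite{BR89}, this completes the local classification of irrotational dust with purely electric Weyl tensor.

The chain of constraints was never computed. We used only that it is algebraic, so that it passes to the variety of a solution and can be tested at a Kasner point. It is natural to ask whether this works for irrotational perfect fluids with non-constant pressure and purely electric Weyl tensor. For those the flow need not be geodesic, so the $\beta_{ij}$ may depend on time and \eqref{ode} no longer holds.

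\end{document}
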